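# Sarason's theorem for arbitrary holomorphic semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every semigroup of holomorphic self-maps of the disc we describe the functions on which it acts continuously in BMOA, in the Bloch space and in the spaces $Q_s$. We then determine exactly when one of these maximal subspaces is contained in another. The criterion is explicit in the two generators and does not depend on the ambient space. We also decide which semigroups of the unit ball with $C^1$ generator detect vanishing mean oscillation.

## 1. Introduction

Let $(\varphi_t)$ be a nontrivial continuous semigroup of holomorphic self-maps of the disc $\mathbb D$, with generator $G$, so that $\partial_t\varphi_t=G\circ\varphi_t$. Its *maximal subspace* in a function space $X$ is
$$[\varphi_t,X]=\{f\in X:\ \|f\circ\varphi_t-f\|_X\to0\text{ as }t\to0\}.$$
Sarason [9] proved that for rotations $[\varphi_t,BMOA]=VMOA$. The best previous results for general semigroups, with $X=BMOA$ or the Bloch space $\mathcal B$, are the following.

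* $[\varphi_t,X]$ is the closure of $\{f\in X:Gf'\in X\}$, and it contains the closure $X_0$ of the polynomials (Blasco et al. [3, 4]).
* $[\varphi_t,X]\ne X$ (Anderson, Jovovic and Smith [1]; see [4] for $\mathcal B$).
* $[\varphi_t,X]=X_0$ if and only if
$$\lim_{|z|\to1}\frac{1-|z|^2}{G(z)}\log\frac1{1-|z|^2}=0\tag{L}$$
(Chalmoukis and Daskalogiannis [5]). Chalmoukis and Moreno [6] extended this to a family of Möbius invariant spaces including $Q_s$.

These results settle the two extreme cases. To my knowledge, there was no intrinsic description of the intermediate spaces, and no criterion for two of them to coincide. We give both.

### Notation

Put
$$\sigma_a(z)=\frac{a-z}{1-\bar az},\qquad \rho(a,z)=\operatorname{artanh}|\sigma_a(z)|,\qquad k_a=1-|\sigma_a|^2,$$
$$Df=(1-|z|^2)|f'|,\qquad d\lambda=\frac{dA}{(1-|z|^2)^2}.$$
Then $e^{-2\rho(a,\cdot)}\le k_a\le4e^{-2\rho(a,\cdot)}$, and $\|f\|_{\mathcal B}=\sup Df$ is the Lipschitz constant of $f$ for $\rho$. Fix $2\le p<\infty$ and $s>0$, and set
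$$N(U)=\sup_{a\in\mathbb D}\Big(\int U^pk_a^s\,d\lambda\Big)^{1/p},\qquad X=X_{p,s}=\{f:\|f\|_X:=N(Df)<\infty\}.$$
Thus $X_{2,1}=BMOA$, $X_{2,s}=Q_s$, and $X_{p,s}=\mathcal B$ for $s>1$. Always $\|f\|_{\mathcal B}\lesssim\|f\|_X$. Additive constants play no role, so we use seminorms.

The *hyperbolic speed* of the semigroup is
$$v(z)=v_G(z)=\frac{|G(z)|}{1-|z|^2}.$$
We put $V=V_G=1+v$. The semigroup is *elliptic* if it has a fixed point in $\mathbb D$.

### Results

**Theorem A (description).** *Let $f\in X$ and $F=Gf'$. Then $f\in[\varphi_t,X]$ if and only if both of the following hold.*

**(A1)** *For every $\varepsilon>0$ there is $C$ such that*
$$|F(z)-F(w)|\le\varepsilon\,(v(z)+v(w))+C\rho(z,w)\qquad(z,w\in\mathbb D).$$

**(A2)** *As $R\to\infty$,*
$$T_R(f):=\sup_a\Big(\int_{\{v>R,\ \rho(a,\cdot)>R\}}(Df)^pk_a^s\,d\lambda\Big)^{1/p}\longrightarrow0.$$

*For $X=\mathcal B$, (A2) is automatic. For elliptic semigroups the restriction $v>R$ may be deleted from (A2), and $[\varphi_t,X]$ is dense in $[\varphi_t,\mathcal B]$.*

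For an elliptic semigroup, therefore, $f\in[\varphi_t,BMOA]$ exactly when (A1) holds and $\{f\circ\sigma_a-f(a):a\in\mathbb D\}$ is relatively compact in $H^2$.

Call a sequence with $|z_n|\to1$ **$G$-critical** if, for some $c>0$,
$$V_G(w)+\rho(z_n,w)\ge c\,V_G(z_n)\qquad\text{for all $n$ and all }w\in\mathbb D.\tag{1}$$
This says that points of much smaller speed are far from $z_n$.

**Theorem B (classification).** *Let $(\varphi_t)$ and $(\psi_t)$ have generators $G$ and $H$, and let $m=H/G$. Then $[\varphi_t,X]\subset[\psi_t,X]$ if and only if every $G$-critical sequence $(z_n)$ has the following two properties.*

**(B1)** $V_H(z_n)=O(V_G(z_n))$.

**(B2)** *$m(w_n)/m(z_n)\to1$ whenever*
$$\rho(z_n,w_n)=o(V_H(z_n))\quad\text{and}\quad V_H(w_n)=O(V_H(z_n)).\tag{2}$$

*In particular, inclusion and equality of maximal subspaces do not depend on $X$. If the inclusion fails, the image of $[\varphi_t,X]$ in $\mathcal B/[\psi_t,\mathcal B]$ is nonseparable.*

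The theorem of [5] is the case where $(\psi_t)$ is the rotation group. In that case we obtain the following, in which conditions (c), (d) and (e) are additional.

**Corollary C.** *The following are equivalent:*

* *(a) $[\varphi_t,X]=X_0$;*
* *(b) condition (L) holds;*
* *(c) there is no $G$-critical sequence;*
* *(d) $[\varphi_t,X]$ is separable;*
* *(e) $[\varphi_t,X]$ lies in the Bloch closure of $H^\infty$.*

The closure in (e) was recently characterized by Hu and Zhou [7]. We do not need their theorem.

**Corollary D.** *Suppose $G$ and $H$ extend holomorphically across the circle. Then*
$$[\varphi_t,X]=\{f\in X:\ N(\mathbf 1_{\{v_G>R\}}Df)\to0\text{ as }R\to\infty\}.$$
*Moreover, $[\varphi_t,X]\subset[\psi_t,X]$ if and only if $\operatorname{ord}_\zeta G\le\operatorname{ord}_\zeta H$ for all $|\zeta|=1$.*

So for such generators the divisor of boundary zeros is a complete invariant. In general the size of the generator does not suffice: Section 6 gives generators with $|G|\approx|H|$ whose maximal subspaces are incomparable.

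In several variables a different obstruction appears.

**Theorem E.** *Let $X$ be BMOA or the Bloch space of the unit ball of $\mathbb C^d$, and let $X_0$ be VMOA or the little Bloch space. Let $(\varphi_t)$ be a holomorphic semigroup of the ball whose generator $G$ is $C^1$ on the closed ball. Then $[\varphi_t,X]\subset X_0$ if and only if every boundary point $\zeta$ with $\langle G(\zeta),\zeta\rangle=0$ satisfies $|\varphi_t(\zeta)|<1$ for all $t>0$.*

For example, $(e^{i\alpha t}z_1,e^{i\beta t}z_2)$ has this property exactly when $\alpha\beta>0$. When $\alpha\beta<0$ its Bergman speed is $\gtrsim(1-|z|)^{-1/2}$ near the sphere, so the analogue of (L) is not sufficient. Less regular generators in the ball are not treated here.

## 2. Preliminaries

Implicit constants may depend on $p$, $s$, the generators, and the constants attached to a given sequence.

By Berkson and Porta [2], each $\varphi_t$ is univalent and
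$$G(z)=\sigma_\tau(z)(1-\bar\tau z)^2P(z),\qquad \operatorname{Re}P\ge0.$$
Here $\tau\in\overline{\mathbb D}$ is the Denjoy–Wolff point, and $\sigma_\tau\equiv\tau$ if $|\tau|=1$. All our notions are invariant under conjugation by automorphisms, so we take $\tau=0$ in the elliptic case. Put
$$v_0=\frac v{|\sigma_\tau|}=\frac{|1-\bar\tau z|^2|P|}{1-|z|^2}.$$
The Schwarz–Pick lemma gives $D(\log P)\le2$, so $\log v_0$ is Lipschitz for $\rho$. Since $V\approx1+v_0$,
$$V(z)\le Ce^{C\rho(z,w)}V(w).\tag{3}$$
Likewise, $(1-|z|^2)|m'/m|$ is bounded near the circle. Hence
$$|z_n|\to1,\quad\rho(z_n,w_n)\to0\quad\Longrightarrow\quad m(w_n)/m(z_n)\to1.\tag{4}$$

Because $G\circ\varphi_t=G\varphi_t'$, the modulus of the hyperbolic derivative of $\varphi_t$ is $\varphi_t^*=(v\circ\varphi_t)/v\le1$. With $F=Gf'$, we get $|F|=v\,Df$ and
$$v\circ\varphi_t\le v,\qquad\rho(z,\varphi_tz)\le tv(z),\qquad D(f\circ\varphi_t-f)=\frac{|F\circ\varphi_t-F|}v.\tag{5}$$

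The Jacobian of $\varphi_t$ for $\lambda$ is $(\varphi_t^*)^2\ge(\varphi_t^*)^p$, and $k_a\le k_{\varphi_t(a)}\circ\varphi_t$. A change of variables therefore gives $\|f\circ\varphi_t\|_X\le\|f\|_X$. In particular, $[\varphi_t,X]$ is closed.

Let $\mathcal D_X=\{f\in X:Gf'\in X\}$ and $A_tf=t^{-1}\int_0^tf\circ\varphi_r\,dr$. The identities
$$f\circ\varphi_t-f=\int_0^tF\circ\varphi_r\,dr,\qquad G\,(A_tf)'=\frac{f\circ\varphi_t-f}t\tag{6}$$
show that $A_tX\subset\mathcal D_X$ and that $\mathcal D_X$ is a dense subspace of $[\varphi_t,X]$, as in [4].

Finally, let $B(z,r)$ denote a hyperbolic ball. If $R\ge1$, $tR\le1$ and $v(z)\le R$, then
$$D(f\circ\varphi_t-f)(z)\le t\sup_{B(z,1)}DF\lesssim tR\Big(\int_{B(z,2)}(Df)^p\,d\lambda\Big)^{1/p}.\tag{7}$$
This follows from (5), Cauchy's estimate for $F$, and (3).

### Logarithms

For $|a|\le1$ let $L_a(z)=\log\frac1{1-\bar az}$. For $|a|<1$,
$$\|L_a\|_\infty\le2\rho(0,a),\qquad L_a(a)=2\log\cosh\rho(0,a).$$
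Up to a constant, $L_a\circ\sigma_b=L_{\sigma_b(a)}-L_b$. Also, $\int|1-\bar az|^{-p}(1-|z|^2)^{p+s-2}dA$ is bounded for $|a|\le1$. Hence $\|L_a\|_X\lesssim1$. The Herglotz representation and Minkowski's inequality now give
$$N\big((1-|z|^2)|q|\big)\lesssim|q(0)|\qquad\text{if $q$ is holomorphic and }\operatorname{Re}q\ge0.\tag{8}$$

## 3. Proof of Theorem A

### 3.1. The Bloch space

Put
$$\Omega(t)=\sup_{r\le t}\|f\circ\varphi_r-f\|_{\mathcal B},\qquad \omega(t)=\sup_{z\ne w}\frac{|F(z)-F(w)|}{v(z)+v(w)+\rho(z,w)/t}.$$
By (5), $\Omega(t)\le3\omega(t)$. By (6), $G(A_tf)'$ has Lipschitz constant at most $\Omega(t)/t$. It differs from $F$ by at most $\Omega(t)v$. Thus
$$\omega(t)\le\Omega(t)\le3\omega(t).$$
Condition (A1) says precisely that $\omega(t)\to0$, so it characterizes $[\varphi_t,\mathcal B]$. For $s>1$, (A2) is automatic because $\int k_0^s\,d\lambda<\infty$.

### 3.2. A Hardy inequality

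Write $\zeta=x+iy$ for points of the upper half-plane $\mathbb H$.

**Lemma 1.** *Let $g\not\equiv0$ be holomorphic on $\mathbb H$ with $\operatorname{Im}g\ge0$, and let $W=y^{p+s-2}|g|^{-p}$. If $\Phi\ge0$ is locally Lipschitz on $\mathbb H$ and vanishes outside a bounded set, then*
$$\int\Phi W\,dA\le C_{p,s}\int y|\nabla\Phi|\,W\,dA.$$

*Proof.* Let $\beta=\operatorname{Im}g/|g|$. The Schwarz–Pick lemma gives $y|g'|/|g|\le\beta$. Regard complex functions as vector fields. Then
$$\operatorname{div}(iyW)=W\,(p+s-1-py\,\partial_y\log|g|)\ge W\,(p+s-1-p\beta).$$
The field $g/|g|^2=\overline{1/g}$ is divergence free, so
$$\operatorname{div}\Big(\frac{yg}{|g|}W\Big)=W\Big((p+s-1)\beta-(p-1)\frac{y\operatorname{Re}g'}{|g|}\Big)\ge s\beta W.$$
Hence $Z=y\big(i+\frac ps\frac g{|g|}\big)$ satisfies $\operatorname{div}(WZ)\ge(p+s-1)W$ and $|Z|\le(1+p/s)y$.

Since $\operatorname{Im}Z>0$, the divergence theorem gives $\int_{y>\epsilon}\operatorname{div}(\Phi WZ)\,dA\le0$. Expand the divergence and let $\epsilon\to0$. ∎

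### 3.3. Necessity of (A2)

The seminorms $T_R$ are dominated by $\|\cdot\|_X$, so we may assume $f\in\mathcal D_X$.

Define $\kappa:\mathbb H\to\mathbb D$ by $\kappa(\zeta)=\tau\frac{\zeta-i}{\zeta+i}$ if $|\tau|=1$, and by $\kappa(\zeta)=e^{i\zeta}$ if $\tau=0$. Then $g=(G\circ\kappa)/\kappa'$ equals $2iP\circ\kappa$ or $iP\circ\kappa$, so $\operatorname{Im}g\ge0$. Put $u=|g|/y$ and $\hat F=F\circ\kappa$.

A *box* is a set $Q=I\times(0,\ell]$ with $\ell=|I|$. In the elliptic case we only use boxes with $\ell\le30$. On boxes,
$$u\approx v\circ\kappa,\qquad|\hat F|/u\approx(Df)\circ\kappa,\qquad y|\hat F'|\approx(DF)\circ\kappa.$$
Let $d\mu_Q=\ell^{-s}y^{s-2}dA$. The elementary estimates for $k_a$ give, for $U\ge0$,
$$\int_Q(U\circ\kappa)^p\,d\mu_Q\lesssim N(U)^p,\qquad\int U^pk_a^s\,d\lambda\lesssim\sum_{j\ge0}2^{-js}\int_{Q_j}(U\circ\kappa)^p\,d\mu_{Q_j}.\tag{9}$$
Here $a=\kappa(\alpha)$, and $Q_j$ is the box of side $\ell_j=2^j\operatorname{Im}\alpha$ centred over $\operatorname{Re}\alpha$. Indeed, $k_a\circ\kappa\lesssim2^{-j}y/\ell_j$ on $Q_j\setminus Q_{j-1}$.

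In the elliptic case we use the second estimate only for $|a|\ge1/2$ and $U$ supported in $|z|\ge1/2$. We then work in the period $|x-\operatorname{Re}\alpha|\le\pi$ and stop at the first $\ell_j\ge2\pi$. These restrictions are harmless: $k_a\approx k_{1/2}$ for $|a|<1/2$, and $v$ is bounded on $|z|\le1/2$.

Given $Q$, let $2Q$ be the box over the doubled interval. Take $0\le\chi\le1$ equal to $1$ on $Q$, supported in $2Q$, with $|\nabla\chi|\lesssim1/\ell$. Put
$$\Theta=\log\big(1+\min(u,\ell/y)\big).$$
Then $y|\nabla\Theta|\le2$, $y|\nabla\chi|\,\Theta\lesssim1$ and $\Theta\le u$. Apply Lemma 1 to $\Phi=\chi\Theta|\hat F|^p$. Since $W=u^{-p}y^{s-2}$,
$$\int_Q\Theta\Big(\frac{|\hat F|}u\Big)^pd\mu_Q\lesssim\int_{2Q}\Big[\Big(\frac{|\hat F|}u\Big)^p+\Big(\frac{|\hat F|}u\Big)^{p-1}y|\hat F'|\Big]d\mu_Q\lesssim\|f\|_X^p+\|F\|_X^p.\tag{10}$$

Now apply (9) with $U=Df\cdot\mathbf 1_{\{v>R,\ \rho(a,\cdot)>R\}}$. On $Q_j$,
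$$\rho(a,\kappa(\zeta))\le C(j+1)+\log(\ell_j/y).$$
So, for fixed $j$, the infimum of $\Theta$ over the part of $Q_j$ where $U\circ\kappa\ne0$ tends to infinity with $R$, uniformly in $a$. By (10), the $j$th term in (9) tends to zero uniformly in $a$. It is also $O(2^{-js})$. This proves (A2).

### 3.4. Sufficiency

Assume (A1) and (A2). We claim that for all $R,M\ge1$ there is $R'\ge R+M+1$ such that
$$T_{R'}(f\circ\varphi_t)^p\le T_R(f)^p+(4e^{-2M})^s\|f\|_X^p\qquad(t\ge0).\tag{11}$$
By (3), we can choose $R'$ so large that $v(z)>R'$ and $v(\varphi_tz)\le R$ force $\varphi_t^*\le1/(M+1)$ on $B(z,M+1)$.

Let $v(z)>R'$ and $\rho(a,z)>R'$, and put $b=\varphi_t(a)$, $w=\varphi_t(z)$. If $\rho(b,w)\le R$ or $v(w)\le R$, then
$$\rho(b,w)\le\rho(a,z)-M.$$
This is clear in the first case. In the second, the final piece of length $M+1$ of the geodesic from $a$ to $z$ has image of length at most $1$.

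For such $z$ we have $k_a(z)\le4e^{-2M}k_b(w)$. For the remaining $z$, the point $w$ lies in $\{v>R,\ \rho(b,\cdot)>R\}$ and $k_a(z)\le k_b(w)$. Changing variables proves (11).

Split the integral defining $\|f\circ\varphi_t-f\|_X$ into the regions $\{\rho(a,\cdot)\le R'\}$, $\{v\le R'\}$ and the rest. On the second region use (7) and Fubini's theorem. For $tR'\le1$ this gives
$$\|f\circ\varphi_t-f\|_X\le C(R')\|f\circ\varphi_t-f\|_{\mathcal B}+CtR'\|f\|_X+T_{R'}(f)+T_{R'}(f\circ\varphi_t).$$
The first two terms tend to zero with $t$, by §3.1. The last two are arbitrarily small for large $R$ and $M$. Thus $f\in[\varphi_t,X]$.

### 3.5. Elliptic semigroups

Here $|P(z)|\gtrsim1-|z|$, so $u\gtrsim1$ on boxes. Let $f\in\mathcal D_{\mathcal B}$, and let $\zeta_Q$ be the midpoint of the top side of $Q$. Since $F$ is Lipschitz and $|\hat F(\zeta_Q)|\lesssim u(\zeta_Q)$,
$$|\hat F|^p\lesssim u(\zeta_Q)^p\,(1+\log(\ell/y))^p\lesssim u(\zeta_Q)^p(\ell/y)^{s/2}\quad\text{on }Q.$$
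Transfer $i/g$ to the disc by a Cayley map sending $\zeta_Q$ to $0$, and apply (8) with $s/2$ in place of $s$. This gives
$$\int_Q(u(\zeta_Q)/u)^p(\ell/y)^{s/2}\,d\mu_Q\lesssim1.$$
By (9), $f\in X_{p,s}$ for every $s>0$. Membership in $X_{p,s/2}$ then implies
$$\sup_a\int_{\rho(a,\cdot)>R}(Df)^pk_a^s\,d\lambda\to0.\tag{12}$$
So $\mathcal D_{\mathcal B}\subset[\varphi_t,X]$ by §3.4, which proves the density assertion. Condition (12) passes from $\mathcal D_X\subset\mathcal D_{\mathcal B}$ to its closure in $X$. Theorem A is proved. ∎

## 4. Peak functions at critical sequences

If $f\in\mathcal D_{\mathcal B}$, then $v(z)Df(z)=|F(z)|\le\|f\|_{\mathcal B}v(w)+\|F\|_{\mathcal B}\rho(z,w)$. Therefore
$$|z_n|\to1,\quad\inf_nDf(z_n)>0\quad\Longrightarrow\quad(z_n)\text{ is $G$-critical}.\tag{13}$$
The next proposition is a converse. As in [5], it sums logarithmic building blocks by a gliding hump argument. Here the blocks are fitted to the speed of the semigroup.

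**Proposition 2.** *Let $(z_n)$ be $G$-critical and let $(w_n)$ be any sequence in $\mathbb D$. There is $c_0>0$ with the following property. For every $\eta>0$, after passing to a subsequence, there are holomorphic $f_n$ with $f_n(0)=0$ such that, with $F_n=Gf_n'$:*

1. *$N\big(\sum_n(Df_n+DF_n)\big)<\infty$, and $\sum_n Df_n$ converges locally uniformly;*
2. *$Df_n(z_n)\ge c_0$;*
3. *$\sum_{j\ne n}\big(Df_j(z_n)+Df_j(w_n)\big)\le\eta$;*
4. *$f_n'(w_n)=0$, provided the original sequences satisfy $\rho(z_n,w_n)\gtrsim V(z_n)$.*

*Proof.* We may assume that $z_n\to\zeta_0$ and that $(w_n)$ converges in $\overline{\mathbb D}$. Write $a=z_n$. Taking $w=0$ in (1) and discarding finitely many terms, we have $V(a)\lesssim\rho(0,a)$.

*Step 1: a block.* We construct a holomorphic $S$ with
$$|S(a)|\gtrsim v(a),\qquad\|S\|_\infty\lesssim V(a),\qquad\|S\|_X\lesssim1,\qquad N(|S|/v_0)\lesssim1.\tag{14}$$
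These conditions are Möbius invariant, so we may change coordinates. In this step $\tau$ and $P$ refer to the new coordinate.

If $V(a)\le4/c$, move $a$ to $0$ and take $S=v_0(a)(1-\bar\tau z)^2$. Then (14) follows from (8) with $q=1/P$.

Otherwise, choose $b$ on the geodesic from $a$ to $\tau$ with $\rho(a,b)=cV(a)/2$. When $\tau\in\mathbb D$, this is possible by (1) with $w=\tau$. By (1) again, $V(b)\ge cV(a)/2>2$, so $v_0(b)\gtrsim V(a)$. Choose coordinates with $b=0$, $a>0$ and $\tau<0$, and take
$$S=(1-\bar\tau z)^2L_a.$$
The first three estimates follow from the properties of $L_a$ and from $|S'|\lesssim|L_a'|$. The last follows from (8):
$$N(|S|/v_0)\le\|L_a\|_\infty\,N\big((1-|z|^2)/|P|\big)\lesssim V(a)/v_0(b)\lesssim1.$$

*Step 2: cutoffs.* We use three holomorphic functions, continuous on $\overline{\mathbb D}$, with
$$\chi_i(a)=1,\qquad\|\chi_i\|_\infty\lesssim1,\qquad\|\chi_i\|_X\lesssim1/V(a).\tag{15}$$
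In the original coordinate let $\chi_1=L_a/L_a(a)$. It satisfies (15) and vanishes at $0$. As $n\to\infty$ it tends to zero uniformly outside each neighbourhood of $\zeta_0$.

Suppose $w\in\overline{\mathbb D}$ and $\rho(a,w)\ge R:=c'V(a)$, where $c'>0$ is fixed. In coordinates with $a=0$ and $w>0$, put $r=\tanh R$. Then $L_r(w)\ge L_r(r)\gtrsim R$, so $1-L_r/L_r(w)$ satisfies (15) and vanishes at $w$.

Let $\chi_2$ be this function for $w=\zeta_0$. Let $\chi_3$ be this function for $w=w_n$ if the hypothesis of item 4 holds, and let $\chi_3=1$ otherwise. Set
$$F_n=S\chi_1^2\chi_2^2\chi_3,\qquad f_n(z)=\int_0^zF_n/G.$$
If $\tau=0$, then $\chi_1/\sigma_\tau$ is holomorphic and uniformly bounded by Schwarz's lemma. So $f_n$ is always holomorphic, and items 2 and 4 hold.

By (14), (15) and the product rule,
$$Df_n+DF_n\le|\chi_1\chi_2|\,U_n,\qquad N(U_n)+\sup U_n\lesssim1,\tag{16}$$
where $U_n=C\big(|S|/v_0+DS+V(a)\sum_iD\chi_i\big)$. The supremum is controlled because each summand has the form $Dh$ with $h$ holomorphic.

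*Step 3: summation.* Let $\xi:\mathbb D\to\mathbb H$ be conformal with $\xi(\zeta_0)=0$, and let $\eta'>0$ be small. We choose a subsequence and sets $E_n=\{r_n'\le|\xi|\le r_n\}$, with $r_{n+1}\le r_n'/2$, such that
$$|\chi_1\chi_2|\le\eta'2^{-n}\quad\text{outside }E_n$$
for the $n$th cutoffs. To do so, first choose $r_n$. Then go far enough along the sequence to make $\chi_1$ small on $|\xi|\ge r_n$. Finally choose $r_n'$, using $\chi_2(\zeta_0)=0$.

Necessarily $z_n\in E_n$. We can also ensure that $w_n\notin E_j$ for $j\ne n$. If $\lim w_n\ne\zeta_0$, take $r_1$ small. Otherwise, require $r_{n+1}<|\xi(w_n)|<r_n$. Item 3 and local uniform convergence now follow from (16).

Each $E_n$ is hyperbolically convex. If $b_n$ is its nearest point to $b\in\mathbb D$, the hyperbolic law of cosines gives $k_b(z)\lesssim k_b(b_n)k_{b_n}(z)$ for $z\in E_n$. Thus, uniformly in $b$,
$$\int\Big(\sum_nU_n\mathbf 1_{E_n}\Big)^pk_b^s\,d\lambda\lesssim\sum_ne^{-2s\rho(b,E_n)}\lesssim1.$$
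The last bound holds because $\log|\xi|$ is Lipschitz and the intervals $[\log r_n',\log r_n]$ are uniformly separated. The parts outside the sets $E_n$ have summable $N$-norms by (16). This proves item 1. ∎

## 5. Proof of Theorem B

### Sufficiency

A sequence tending to the circle on which $v_G$ is bounded is $G$-critical. By (B1), for every $R$ there is therefore $R'$ with $\{v_H>R'\}\subset\{v_G>R\}$. So (A2) for $G$ implies (A2) for $H$.

By Theorem A it remains to prove the inclusion for $\mathcal B$. By density we may assume that $f$ and $F=Gf'$ both lie in $\mathcal B$.

Put $K=Hf'$ and suppose $f\notin[\psi_t,\mathcal B]$. By (5), there are $\varepsilon>0$, $t_n\to0$, and points $z_n$ and $w_n=\psi_{t_n}(z_n)$ with
$$|K(z_n)-K(w_n)|\ge\varepsilon v_H(z_n)>0.\tag{17}$$
By (7), $v_H(z_n)\to\infty$. By (5), condition (2) holds and $v_H(w_n)\le v_H(z_n)$.

Interchange $z_n$ and $w_n$ whenever $|K(w_n)|>|K(z_n)|$. For these indices, $\|f\|_{\mathcal B}\,v_H(w_n)\ge\varepsilon v_H(z_n)/2$, so the two speeds are comparable. The interchange therefore preserves (2), (17) and $v_H(z_n)\to\infty$.

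Now $Df(z_n)\ge\varepsilon/2$, so $(z_n)$ is $G$-critical by (13). By (B1) and (2), $\rho(z_n,w_n)=o(v_G(z_n))$. Since $F$ is Lipschitz and $|F(z_n)|\ge\varepsilon v_G(z_n)/2$, we get $F(w_n)/F(z_n)\to1$. By (B2), $K(w_n)/K(z_n)\to1$. This contradicts (17), because $|K|\le\|f\|_{\mathcal B}v_H$.

### Necessity

Let $(z_n)$ be a $G$-critical sequence violating (B1) or (B2). We first pass to a subsequence with $v_H(z_n)\to\infty$ and find $(w_n)$ satisfying (2).

*Case 1: (B1) fails.* We may assume $V_H(z_n)/V_G(z_n)\to\infty$. Choose $w_n$ on the forward $\psi$-orbit of $z_n$ with
$$\rho(z_n,w_n)=cV_G(z_n)/4.$$
This is possible if $(\psi_t)$ is non-elliptic, since the orbit tends to the circle. If $(\psi_t)$ fixes $\tau'\in\mathbb D$, the orbit tends to $\tau'$ or circles it, and (1) gives $\rho(z_n,\tau')\ge cV_G(z_n)/2$ for large $n$. Speed does not increase along orbits, so (2) holds.

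*Case 2: (B1) holds and (B2) fails.* Take $(w_n)$ satisfying (2), and pass to a subsequence on which $m(w_n)/m(z_n)$ stays away from $1$. By (4), $v_H(z_n)\to\infty$. By (B1), $\rho(z_n,w_n)=o(v_G(z_n))$.

In both cases define
$$\Lambda_nf=\frac{(Hf')(z_n)-(Hf')(w_n)}{v_H(z_n)}.$$
By (2), $|\Lambda_nf|\le C(Df(z_n)+Df(w_n))$. By (2) and (A1), $\Lambda_nf\to0$ for every $f\in[\psi_t,\mathcal B]$.

Take $f_n$ from Proposition 2. In Case 1, $|\Lambda_nf_n|\ge c_0$ by items 2 and 4. In Case 2, the $F_n$ are uniformly Lipschitz and $|F_n(z_n)|\ge c_0v_G(z_n)$, so $F_n(w_n)/F_n(z_n)\to1$. Moreover,
$$|\Lambda_nf_n|=Df_n(z_n)\,\Big|1-\frac{m(w_n)}{m(z_n)}\frac{F_n(w_n)}{F_n(z_n)}\Big|.$$
Thus in both cases $\liminf|\Lambda_nf_n|\ge c_1>0$, with $c_1$ independent of $\eta$. Choose $\eta$ with $C\eta<c_1/2$.

For $J\subset\mathbb N$, item 1 shows that $f_J=\sum_{n\in J}f_n$ belongs to $\mathcal D_X\subset[\varphi_t,X]$. If $J\triangle J'$ is infinite, item 3 gives
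$$\limsup_n|\Lambda_n(f_J-f_{J'})|\ge c_1/2.$$
So the Bloch distance from $f_J-f_{J'}$ to $[\psi_t,\mathcal B]$ is bounded below by a positive constant. There are uncountably many subsets of $\mathbb N$ with pairwise infinite symmetric differences. This proves both non-inclusion and nonseparability. ∎

## 6. The corollaries and an example

### Proof of Corollary C

By Fejér's theorem, the maximal subspace of the rotation group is $X_0$. Every $G$-critical sequence satisfies $V_G(z_n)\lesssim1+\rho(0,z_n)$, whereas rotations have $V\approx(1-|z|)^{-1}$. So rotations have no critical sequence, and every $G$-critical sequence violates (B1) for $H(z)=iz$. Theorem B now gives (a)⇔(c)⇔(d). The same bound gives (b)⇒(c).

*(c)⇒(b).* If (b) fails, there are $M$ and $|z_n|\to1$ with $V(z_n)\le M\rho(0,z_n)$. As in Ekeland's principle, let $w_n$ minimize $V(w)+2M\rho(w,z_n)$. Then $\rho(w_n,z_n)\le\rho(0,z_n)/2$, so $|w_n|\to1$. Also $V(w_n)\le V(w)+2M\rho(w,w_n)$ for all $w$. Hence $(w_n)$ is critical.

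Clearly (a)⇒(e).

*(e)⇒(c).* Every $f$ in the Bloch closure of $H^\infty$ satisfies
$$|f(z)-f(w)|\le\varepsilon\rho(z,w)+C_\varepsilon\qquad\text{for every }\varepsilon>0.\tag{18}$$
Suppose $(z_n)$ is critical. After passing to a subsequence, $v(z_n)$ either tends to infinity or is bounded.

In the first case, Proposition 2 gives $f\in\mathcal D_X$ with $|F(z_n)|\gtrsim v(z_n)$ along a subsequence. By (5) and (6),
$$f(\varphi_tz_n)-f(z_n)=tF(z_n)+O(t^2v(z_n)),\qquad\rho(z_n,\varphi_tz_n)\le tv(z_n).$$
For a small fixed $t$ this contradicts (18).

In the second case, $v$ is bounded on some radius $[0,\zeta)$. Indeed, $D(\log P)\le2$ gives $v(r\tau)\le|P(0)|$ when $|\tau|=1$. When $\tau=0$ it shows that $v$ increases along radii, so any limit point $\zeta$ of $(z_n)$ works. Now $f=A_1L_\zeta\in\mathcal D_X$ satisfies $|f-L_\zeta|\le2v$ by (5). It therefore violates (18) on that radius. ∎

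### Proof of Corollary D

Near a boundary zero $\zeta$ of order $k$, we have $v(z)\approx|z-\zeta|^k/(1-|z|)$. If $v(z)$ is large, take $w$ on the same radius as $z$ with $1-|w|=|z-\zeta|^k$. Then $v(w)\lesssim1$ and $\rho(z,w)\lesssim\log v(z)$. Away from the boundary zeros, $w=0$ has these two properties. Hence a sequence tending to the circle is critical exactly when $v$ is bounded on it.

By (4), (B1) now implies (B2). If $\operatorname{ord}_\zeta G\le\operatorname{ord}_\zeta H$ everywhere, then $|H|\lesssim|G|$ near the circle, and (B1) holds. If $k=\operatorname{ord}_\zeta G>\operatorname{ord}_\zeta H$, then (B1) fails for $z_n\to\zeta$ with $1-|z_n|\approx|z_n-\zeta|^k$.

For $f\in\mathcal D_X$, (13) shows that $Df\to0$ as $v\to\infty$. Together with (A2), this gives $N(\mathbf 1_{\{v>R\}}Df)\to0$, and that condition passes to the closure.

Conversely, that condition implies (A2). By subharmonicity and (3), it also implies $|F|\le\varepsilon v+C_\varepsilon$ for every $\varepsilon>0$. Then (5) gives $D(f\circ\varphi_t-f)\le2\varepsilon+2C_\varepsilon/v$. Combining this with (7), we get $f\in[\varphi_t,\mathcal B]$, and Theorem A applies. ∎

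### Comparable generators with incomparable maximal subspaces

Let $\delta_n=\exp(-2^n)$. For $j=1,2$ put
$$q_j(z)=\sum_{n\ge1}\frac{2^{-n}}{1+j\delta_n-z},\qquad G_j(z)=-\frac z{q_j(z)}.$$
These are generators because $\operatorname{Re}q_j>0$. For fixed $z$ all the terms lie in one quadrant, so $|G_1|\approx|G_2|$.

We have $|q_j(z)|\le q_j(|z|)$ and $\delta q_j(1-\delta)\approx1/\log(e/\delta)$. Thus $V_{G_j}\gtrsim1+\rho(0,\cdot)$, with comparability on $[0,1)$. It follows that $z_n=1-\delta_n$ is critical for both generators.

For $x>0$,
$$2^n\delta_n\,q_j(1-x\delta_n)\to\frac1{x+j}+\frac1x.$$
So $G_2/G_1$ tends to $9/8$ along $z_n$ and to $10/9$ along $w_n=1-2\delta_n$. Condition (B2) fails in both directions.

## 7. Proof of Theorem E

Let $\delta=1-|z|^2$, let $d\nu$ be volume measure, and let $\nabla_T$ be the complex tangential gradient. We use these standard facts [10, Chapters 3 and 5].

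* The Bloch space is defined by boundedness of $\delta|\nabla f|$, and BMOA by the Carleson condition on $\delta|\nabla f|^2d\nu$. The space $X_0$ is given by the corresponding vanishing condition.
* Bloch functions satisfy $|f|\lesssim\log(e/\delta)$ and $|\nabla_Tf|\lesssim\delta^{-1/2}$. Functions in $X_0$ are $o(\log(1/\delta))$.
* For $f\in BMOA$, the measure $|\nabla_Tf|^2d\nu$ is Carleson.
* $\|f\|_{\mathcal B}\lesssim\|f\|_{BMOA}\lesssim\|\operatorname{Im}f\|_\infty$.

The maps $\varphi_t$ are $C^1$ on the closed ball. Let $\Sigma=\{|\zeta|=1:\langle G(\zeta),\zeta\rangle=0\}$.

*Sufficiency.* For $|\zeta|=1$, let $e_\zeta(f)$ be the upper limit of the quantity defining $\|f\|_X$, taken over points or Carleson regions tending to $\zeta$. This is a seminorm dominated by $\|\cdot\|_X$. By compactness, $f\in X_0$ if $e_\zeta(f)=0$ for all $\zeta$. Let $f\in[\varphi_t,X]$.

If $\zeta\in\Sigma$, then $\varphi_t(\zeta)$ is an interior point, so $f\circ\varphi_t$ has bounded gradient near $\zeta$. Hence $e_\zeta(f)\le\|f\circ\varphi_t-f\|_X\to0$.

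If $\zeta\notin\Sigma$, put $h=A_tf$ with $t$ small. Then $dh(G)=(f\circ\varphi_t-f)/t=O(\log(e/\delta))$. Near $\zeta$ the field $G$ is transverse to the complex tangent spaces, so
$$|\nabla h|\lesssim|\nabla_Th|+\log(e/\delta).$$
The facts above give $e_\zeta(h)=0$. Since $A_tf\to f$ in $X$, we get $e_\zeta(f)=0$.

*Necessity.* Suppose $\zeta\in\Sigma$ and $|\varphi_{t_0}(\zeta)|=1$ for some $t_0>0$. Then $\gamma(t)=\varphi_t(\zeta)$ lies on the sphere for $0\le t\le t_0$.

The restriction of $|\varphi_t|^2$ to the sphere is maximal at $\zeta$. So $d\varphi_t$ maps the tangent space at $\zeta$ into the tangent space at $\gamma(t)$. Being complex linear, it does the same for the complex tangent spaces. Since $\gamma'(t)=d\varphi_t(G(\zeta))$, we have $\langle\gamma',\gamma\rangle=0$. Consequently
$$|1-\langle\gamma(t),\gamma(r)\rangle|\lesssim|t-r|^2.$$

Following the classical construction of peak functions on complex tangential curves [8, Chapter 10], put
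$$q(z)=\int_0^{t_0}(1-\langle z,\gamma(r)\rangle)^{-3/4}\,dr,\qquad f=A_{t_0}(\log q).$$
The integrand has argument at most $3\pi/8$ in modulus, so $\log q$ has bounded imaginary part. Hence $f\in X$ and $\|\operatorname{Im}(f\circ\varphi_t-f)\|_\infty=O(t)$. Thus $f\in[\varphi_t,X]$.

For $z=\varphi_t((1-\epsilon)\zeta)$ with $t\le t_0$, we have $|z-\gamma(t)|\lesssim\epsilon$. Integrating over $|r-t|\le\sqrt\epsilon$ gives $\operatorname{Re}q(z)\gtrsim\epsilon^{-1/4}$. Therefore
$$\operatorname{Re}f((1-\epsilon)\zeta)\ge\tfrac14\log(1/\epsilon)-C,$$
and $f\notin X_0$. ∎
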